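\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathfrak{a}}
\newcommand{\cb}{\bar{c}}

\begin{document}

\title[Spallone's Formula for Arthur's $\Phi$-Function]
{A Short Proof of Spallone's Formula for Arthur's $\Phi$-Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Theta^E$ be the stable discrete series character attached to an
irreducible finite-dimensional representation $E$ of a connected real
reductive group $G$. Spallone found a closed formula for Arthur's function
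$\Phi_M(\gm,\Theta^E)$ at elliptic, possibly singular, elements $\gm$. We
derive it directly from Harish-Chandra's recursion for the constants in the
character formula. The proof needs neither the symmetry theorem of Goresky,
Kottwitz and MacPherson nor any counting of facets.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected reductive $\R$-group which has a discrete
series, and $T$ is any maximal $\R$-torus of $G$. Let $A$ and $T_c$ be the
largest split and compact subtori of $T$, and let $M$ and $L$ be their
respective centralizers. Put $T_e=T_cA_G$, where $A_G$ is the largest split
central torus of $G$.

An irreducible algebraic representation $E$ of $G(\CC)$ determines, through
its infinitesimal and central characters, a packet $\Pi_E$ of discrete series
representations of $G(\R)$. Set
\[ \Theta^E=(-1)^{q(G)}\sum_{\pi\in\Pi_E}\Theta_\pi,\qquad
D_M^G(\gm)=\det(1-\Ad(\gm);\Lie(G)/\Lie(M)), \]
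where $\Theta_\pi$ is the character of $\pi$ and $2q(G)$ is the dimension of
the symmetric space of the derived group. By a theorem of Arthur and Shelstad
(\cite{A}, \cite[Lemma 4.1]{GKM}), the function $|D_M^G|^{1/2}\Theta^E$ on the
regular elements of $T(\R)$ has a continuous extension
$\Phi_M(\,\cdot\,,\Theta^E)$ to all of $T(\R)$. It is the archimedean factor
in Arthur's formula for $L^2$-Lefschetz numbers. Our purpose is to give a
short proof of the following result.

\begin{thm}[Spallone \cite{Sp}]
For every $\gm\in T_e(\R)$,
\[ \Phi_M(\gm,\Theta^E)=(-1)^{q(L)}\,|W_L|\sum_{\omega\in W^{LM}}
\eps(\omega)\tr(\gm;V^M_{\omega(\lambda_B+\rho_B)-\rho_B}). \]
\end{thm}

In this formula $W$, $W_L$ and $W_M$ are the Weyl groups of $T$ in $G$, $L$
and $M$ over $\CC$, and $\eps$ is the sign character. We have fixed a
parabolic $\R$-subgroup $P=MN$ and a complex Borel subgroup $B$ with
$T\subseteq B\subseteq P$. Relative to $B$, the highest weight of $E$ is
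$\lambda_B$, the half sum of the positive roots is $\rho_B$, and $V^M_\nu$ is
the irreducible $M$-module of highest weight $\nu$. The set $W^{LM}$, recalled
in section 2, represents the cosets $(W_L\times W_M)\backslash W$. When $T$ is
split, the theorem gives $\Phi_A(1,\Theta^E)=(-1)^{q(G)}|W|$.

\bigskip

The difficulty lies in evaluating the alternating sum
$\sum_w\eps(w)\cb(x,w\lambda)$ of the stable discrete series constants.
Spallone first evaluates the sum without signs, by an induction which counts
facets and compares two chamber decompositions of each root hyperplane. He
then inserts the signs by quoting the symmetry theorem of Goresky, Kottwitz
and MacPherson \cite[Theorem 3.2]{GKM}. That theorem rests on their closed
formula for the constants, and thus on sections 1--3 of \cite{GKM} and its
appendix on polyhedral cones. The two sums are also computed by Ta\"{\i}bi
\cite[\S3.3.2]{T}. A second closed formula for the constants is due to Herb;
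see \cite{EMR} for a comparison of the two. I know of no earlier evaluation
of the alternating sum which does without a closed formula.

Here we use only the properties which define the constants. The main one says
what happens when $x$ crosses a wall. We check that, after multiplication by
a sign, the constants obey the same rule when $\lambda$ crosses a wall
(Lemma 1). Averaging this rule over $x$ evaluates the alternating sum in a
few lines. The sum without signs is never needed.

The identity in Lemma 1 is known in substance: it follows from
\cite[Theorem 3.2]{GKM}, and \cite[Lemma 1.2]{GKM} is its counterpart for the
closed formula. It is also an analogue of the character identities in
\cite{Sch}. What is offered here is its direct proof and the averaging
argument. The method of verifying an identity on one chamber and then
crossing walls is the usual one in this subject, and pairing roots by a
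reflection to find a sign occurs in \cite[Lemma 1.1]{GKM}. The reduction of
the theorem to the alternating sum is a shortened form of the one in
\cite{Sp}.

\bigskip

In section 2 we collect some facts about real and imaginary roots. In section
3 we pass to the limit in the character formula, which leaves a sum over $W$.
In section 4 we factor this sum and obtain the theorem. The alternating sum
is evaluated in section 5, which concerns only root systems and may be read
first.

\section{Real Roots and Imaginary Roots}

Let $R$ be the set of roots of $T$ in $G$, and $R^+$ the positive system given
by $B$. The roots of $L$ are those trivial on $T_c$ (the real roots), and the
roots of $M$ are those trivial on $A$ (the imaginary roots). Call these sets
$R_L$ and $R_M$, and their intersections with $R^+$, $R_L^+$ and $R_M^+$. Then
$R^+=R_M^+\sqcup R_N$, where $R_N$ consists of the roots in $\Lie(N)$. Real
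coroots lie in $X_*(A)$, so $R_L$ is orthogonal to $R_M$. Thus $R_L\sqcup R_M$
is a root system with Weyl group $W_L\times W_M$.

The torus $T_e/A_G$ is anisotropic, so its group of real points is connected
and $T_c(\R)$ maps onto it. Hence $T_e(\R)=T_c(\R)A_G(\R)$. On this group every
root has absolute value $1$, and every real root is trivial.

Identify $\II_M=X_*(A)\otimes\R$ with its dual by a $W_L$-invariant inner
product, and let $p:X^*(T)\otimes\R\to\II_M$ be restriction to $A$. The map $p$
commutes with $W_L$ and is constant on $W_M$-orbits. We regard $R_L$ as a root
system in $\II_M$, and write $C$ for the chamber on which $R_L^+$ is positive.
Because $G$ has a discrete series, some element of $W_L$ acts as $-1$ on the
span of $R_L$ \cite[p.~499]{GKM}. The derived group of $L$ is split, so
\[ q(L)=(|R_L^+|+\rank R_L)/2. \]

Put $\mu=\lambda_B+\rho_B$. For $w\in W$ and $\alpha\in R_L$ we have
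$\langle p(w\mu),\alpha^\vee\rangle=\langle\mu,w^{-1}\alpha^\vee\rangle\neq0$.
So $p(w\mu)$ is regular for $R_L$, and it lies in $C$ exactly when
$w^{-1}R_L^+\subseteq R^+$. The set in the theorem is
\begin{align*}
W^{LM}&=\{\omega\in W:\omega^{-1}R_M^+\subseteq R^+\text{ and }
p(\omega\mu)\in C\}\\
&=\{\omega\in W:\omega^{-1}(R_L^+\sqcup R_M^+)\subseteq R^+\}.
\end{align*}
(In \cite{GKM} and \cite{Sp} the character $\lambda_0$ of $A_G$ on $E$ is first
subtracted from $\mu$. It pairs to zero with all coroots, so it affects no
chamber, and we omit it.) Since $W_L\times W_M$ permutes the positive systems
of $R_L\sqcup R_M$ simply transitively, each $w\in W$ has a unique
factorization
\begin{equation}\label{factor}
w=uv\omega,\qquad u\in W_L,\quad v\in W_M,\quad\omega\in W^{LM}.
\end{equation}

\section{The Limit of the Character Formula}

We write characters of $T$ additively. For $Q\subseteq R$ put
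$\Delta_Q(g)=\prod_{\alpha\in Q}(1-\alpha(g)^{-1})$.

Our starting point, as in \cite{Sp}, is Harish-Chandra's character formula in
the form given in \cite[\S4, p.~500]{GKM}. If $g=\gm\exp(x)$ is regular, with
$\gm\in T_c(\R)$ and $x\in\II_M$, then
\[ \Theta^E(g)=\sum_{w\in W}\cb_{R_L}(x,p(w\mu))\,
\frac{(w\lambda_B)(g)}{\Delta_{wR^+}(g)}. \]
The integers $\cb_{R_L}$ are the stable discrete series constants, whose
definition is recalled in section 5. They depend only on the $R_L$-chambers
of their two arguments. Both sides transform under $A_G(\R)$ by the central
character of $E$, so the formula holds for $\gm\in T_e(\R)$ as well. Since
$\Delta_{wR^+}(g)=\eps(w)\,(\rho_B-w\rho_B)(g)\,\Delta_{R^+}(g)$, it reads
\begin{equation}\label{char}
\Delta_{R^+}(g)\,\Theta^E(g)=\sum_{w\in W}\eps(w)\,\cb_{R_L}(x,p(w\mu))\,
(w\mu-\rho_B)(g).
\end{equation}

Call $\gm\in T_e(\R)$ \emph{$M$-regular} if $\alpha(\gm)\neq1$ for all
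$\alpha\in R_M$. Fix such a $\gm$, and fix $x\in\II_M$ on which all roots of
$R_N$ are positive. Note that $x\in C$. For $s>0$ put $g=\gm\exp(sx)$. Then
$|\alpha(g)|>1$ for $\alpha\in R_N$, and $\alpha(g)=\alpha(\gm)$ for
$\alpha\in R_M$, so $g$ is regular. Moreover
\[ \Delta_{R_N}(g)=\det(1-\Ad(g)^{-1};\Lie(N))>0, \]
because $\Ad(g)^{-1}$ is a real operator on $\Lie(N)$ with all eigenvalues
inside the unit circle. Therefore
\[ |D_M^G(g)|^{1/2}=\Delta_{R_N}(g)\prod_{\alpha\in R_N}|\alpha(g)|^{1/2}. \]
The last product tends to $1$ as $s\to0$, while the constants in \eqref{char}
do not depend on $s$. As $\Delta_{R^+}=\Delta_{R_M^+}\Delta_{R_N}$, we obtain
\begin{equation}\label{limit}
\Phi_M(\gm,\Theta^E)=\frac{1}{\Delta_{R_M^+}(\gm)}
\sum_{w\in W}\eps(w)\,\cb_{R_L}(x,p(w\mu))\,(w\mu-\rho_B)(\gm).
\end{equation}

\section{The Evaluation of $\Phi_M(\gm,\Theta^E)$}

Write $w=uv\omega$ as in \eqref{factor}. The constant in \eqref{limit} does not
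depend on $v$, since $p(w\mu)=u\,p(\omega\mu)$. The character value does not
depend on $u$, since $w\mu-v\omega\mu$ is an integral combination of real
roots, and these are trivial on $\gm$. Hence $\Phi_M(\gm,\Theta^E)$ equals
\[ \sum_{\omega\in W^{LM}}\eps(\omega)
\Biggl[\sum_{u\in W_L}\eps(u)\,\cb_{R_L}(x,u\,p(\omega\mu))\Biggr]
\Biggl[\sum_{v\in W_M}
\frac{\eps(v)\,(v\omega\mu-\rho_B)(\gm)}{\Delta_{R_M^+}(\gm)}\Biggr]. \]

Both $x$ and $p(\omega\mu)$ lie in $C$. By Proposition 1 of the next section,
the first bracket is $(-1)^{q(L)}|W_L|$.

For the second, let $\rho_M$ be the half sum of $R_M^+$ and put
$\nu=\omega\mu-\rho_B\in X^*(T)$. The group $W_M$ permutes $R_N$, so it fixes
$\rho_B-\rho_M$. It follows that $\nu+\rho_M$, like $\omega\mu$, is strictly
dominant for $R_M^+$, and that $v\omega\mu-\rho_B=v(\nu+\rho_M)-\rho_M$. By
Weyl's character formula the second bracket is $\tr(\gm;V^M_\nu)$.

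This proves Theorem 1 for $M$-regular $\gm$. Such elements are dense in
$T_e(\R)$, because each imaginary root is nontrivial on the connected group
$T_c(\R)$. Both sides of the formula are continuous, so it holds on all of
$T_e(\R)$. \qed

\section{The Average of the Stable Discrete Series Constants}

From now on $R$ is any reduced root system in a Euclidean space $X$ whose Weyl
group $W(R)$ contains an element $w_0$ acting as $-1$ on $\Span R$. We do not
require $R$ to span $X$. The number
\[ q(R)=(|R^+|+\rank R)/2 \]
is an integer, since $\eps(w_0)=(-1)^{|R^+|}=(-1)^{\rank R}$.

For $\alpha\in R$, the system $R_\alpha=R\cap\alpha^\perp$ is of the same kind,
with rank one less. Indeed $w_0s_\alpha$ fixes $\alpha$, hence lies in
$W(R_\alpha)$, and it acts as $-1$ on $\alpha^\perp\cap\Span R$.

Say that $\alpha$ is a \emph{wall} of a regular vector $x$ if $\alpha^\perp$ is
the only root hyperplane separating $x$ from $s_\alpha x$. It is then also a
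wall of $x$ in every subsystem containing $\alpha$.

The stable discrete series constants $\cb_R(x,\lambda)$, for regular
$x,\lambda\in X$, are characterized by the following properties
\cite[\S3, p.~493]{GKM}.
\begin{itemize}
\item[(a)] $\cb_\emptyset=1$.
\item[(b)] $\cb_R(x,\lambda)$ depends only on the chambers of $x$ and $\lambda$.
\item[(c)] $\cb_R(x,\lambda)=0$ if $x,\lambda\in\Span R$ and $(x,\lambda)>0$.
\item[(d)] If $\beta$ is a wall of $x$, then
$\cb_R(x,\lambda)+\cb_R(s_\beta x,\lambda)=2\,\cb_{R_\beta}(x,\lambda)$.
\end{itemize}
(To match the notation of \cite{GKM}, identify $X$ with its dual and project
both arguments to the span of the root system in question.) By uniqueness,
$\cb_R(wx,w\lambda)=\cb_R(x,\lambda)$ for $w\in W(R)$.

\begin{prop}
If $x$ and $\lambda$ lie in the same chamber, then
\[ \sum_{w\in W(R)}\eps(w)\,\cb_R(x,w\lambda)=(-1)^{q(R)}\,|W(R)|. \]
\end{prop}

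To prepare for the proof we absorb the signs into the constants. Put
\[ \eta_R(x,\lambda)=(-1)^{q(R)}\prod_{\delta\in R^+}
\sgn\bigl((\delta,x)(\delta,\lambda)\bigr),\qquad b_R=\eta_R\,\cb_R. \]
The product may be taken over any set of representatives for $R/\{\pm1\}$.
Thus $b_R(wx,w\lambda)=b_R(x,\lambda)$, and $\eta_R$ changes sign whenever one
of its arguments crosses a root hyperplane. The proposition will say that
$b_R$ has average value $1$. The reason is that $b_R$ satisfies (d) in its
\emph{second} argument.

\begin{lem}
If $\alpha$ is a wall of $\lambda$, then for all regular $x$,
\[ b_R(x,\lambda)+b_R(x,s_\alpha\lambda)=2\,b_{R_\alpha}(x,\lambda). \]
\end{lem}

\begin{proof}
Multiplying by $\eta_R(x,\lambda)$, we must show that
\[ h_R(x)=\cb_R(x,\lambda)-\cb_R(x,s_\alpha\lambda)
-2\,(\eta_R\,\eta_{R_\alpha}\cb_{R_\alpha})(x,\lambda) \]
vanishes. We use induction on the rank. In rank one, (a)--(d) give
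$\cb_R=1+\eta_R$, and so $h_R=0$.

Let the rank be at least two. The chambers of $\lambda$ and $s_\alpha\lambda$
then have a nonzero vector of $\Span R$ in their common face. Applying (c) to
points near this vector, and using (b), gives
$\cb_R(\lambda,s_\alpha\lambda)=0$. By (b) and (c) we also have
$\cb_R(\lambda,\lambda)=\cb_{R_\alpha}(\lambda,\lambda)=0$, as $R_\alpha$ is not
empty. So $h_R$ vanishes on the chamber of $\lambda$, and it suffices to prove
that
\begin{equation}\label{cross}
h_R(x)+h_R(s_\beta x)=0\qquad\text{whenever $\beta$ is a wall of $x$.}
\end{equation}
By (d), the first two terms of $h_R$ contribute
\begin{equation}\label{two}
2\,\cb_{R_\beta}(x,\lambda)-2\,\cb_{R_\beta}(x,s_\alpha\lambda)
\end{equation}
to the left side of \eqref{cross}.

\medskip

\emph{Suppose $(\alpha,\beta)\neq0$.} Since $\alpha\notin R_\beta$, the vectors
$\lambda$ and $s_\alpha\lambda$ lie in one $R_\beta$-chamber, so \eqref{two} is
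zero. Since $\beta\notin R_\alpha$, passing from $x$ to $s_\beta x$ leaves
$\eta_{R_\alpha}\cb_{R_\alpha}$ unchanged, while it negates $\eta_R$. So the
third terms cancel too.

\medskip

\emph{Suppose $(\alpha,\beta)=0$.} Put $R_{\alpha\beta}=R_\alpha\cap R_\beta$. We
claim that
\begin{equation}\label{sign}
(\eta_R\,\eta_{R_\alpha})(x,\lambda)
=(\eta_{R_\beta}\,\eta_{R_{\alpha\beta}})(x,\lambda).
\end{equation}
Grant this for a moment. Passing from $x$ to $s_\beta x$ now negates both
$\eta_R$ and $\eta_{R_\alpha}$, and so preserves their product. By (d) for
$R_\alpha$ and \eqref{sign}, the third terms contribute
$-4(\eta_{R_\beta}\eta_{R_{\alpha\beta}}\cb_{R_{\alpha\beta}})(x,\lambda)$. Adding
\eqref{two} gives $2h_{R_\beta}(x)$, which is zero by induction.

To prove \eqref{sign}, let
\[ S=\{\delta\in R:(\delta,\alpha)>0,\ (\delta,\beta)\neq0\}. \]
Of the four systems $R,R_\alpha,R_\beta,R_{\alpha\beta}$, a root in $\pm S$
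belongs only to $R$, and any other root belongs to two or four. Also
$q(R)-q(R_\alpha)-q(R_\beta)+q(R_{\alpha\beta})=|S|/2$. The product of the two
sides of \eqref{sign} is therefore
\[ (-1)^{|S|/2}\prod_{\delta\in S}\sgn(\delta,x)
\prod_{\delta\in S}\sgn(\delta,\lambda). \]
Each of the involutions $s_\beta$ and $-s_\alpha$ preserves $(\delta,\alpha)$
and negates $(\delta,\beta)$, so each divides $S$ into pairs. As $\beta$ is a
wall of $x$ and $\pm\beta\notin S$, the roots $\delta$ and $s_\beta\delta$ have
the same sign on $x$. So the first product is $1$. As $\alpha$ is a wall of
$\lambda$ and $\pm\alpha\notin S$, the roots $\delta$ and $-s_\alpha\delta$ have
opposite signs on $\lambda$. So the second product is $(-1)^{|S|/2}$, and
\eqref{sign} follows.
\end{proof}

\begin{proof}[Proof of Proposition 1]
Let
\[ m_R(\lambda)=\frac{1}{|W(R)|}\sum_{w\in W(R)}b_R(wx,\lambda). \]
This is the average of $b_R(\,\cdot\,,\lambda)$ over all chambers. It does not
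depend on $x$, and it is $W(R)$-invariant in $\lambda$. If $R\neq\emptyset$,
choose a wall $\alpha$ of $\lambda$ and average Lemma 1 over the orbit $W(R)x$,
which is a union of $W(R_\alpha)$-orbits. The result is
$2m_R(\lambda)=2m_{R_\alpha}(\lambda)$. By induction
$m_R(\lambda)=m_\emptyset(\lambda)=1$. This is the assertion, because for $x$
and $\lambda$ in the same chamber,
\[ b_R(w^{-1}x,\lambda)=b_R(x,w\lambda)
=(-1)^{q(R)}\eps(w)\,\cb_R(x,w\lambda). \qedhere \]
\end{proof}

The two results used in the earlier proof now come as by-products. Averaging
(d) over $\lambda$ in the same way gives $\sum_w\cb_R(x,w\lambda)=|W(R)|$,
which is the sum that \cite{Sp} finds by counting facets. And by Lemma 1 the
functions $(x,\lambda)\mapsto b_R(\lambda,x)$ satisfy (a)--(d), so that
$\cb_R(x,\lambda)=\eta_R(x,\lambda)\,\cb_R(\lambda,x)$. This is the symmetry of
\cite[Theorem 3.2]{GKM}.

\end{document}
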